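\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{\textbf{Optimal rates of asymptotic regularity between\\ Halpern's and Nesterov's accelerations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an anchored iteration for a nonexpansive mapping $T$ on a real Hilbert space. It converges strongly to the fixed point nearest to the initial guess, and its residual after $k$ evaluations of $T$ is $O(k^{-2+2\theta/\pi})$. Here $\theta\in[0,\pi/2]$ is the half-angle of a sector containing the numerical ranges of the derivatives of $I-T$. The method does not know $\theta$, the constant is absolute, and no deterministic method has a better order. The two endpoints are Halpern's rate $1/k$ and Nesterov's rate $1/k^2$. As an application, we show that the optimal exponent for compositions of $m\ge2$ convex projections or proximal mappings is $1+2/m$.
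\end{abstract}

\section{Introduction}

Throughout, $\HH$ is a real Hilbert space and $T:\HH\to\HH$ is nonexpansive, that is, $\|Tx-Ty\|\le\|x-y\|$ for all $x,y$. We assume that its fixed point set $Fix(T)$ is nonempty. Given an anchor $u$ and parameters $\lambda_k\in[0,1]$, the iteration of Halpern \cite{Hal} is
\begin{equation}\label{halpern}
x^k=\lambda_ku+(1-\lambda_k)Tx^{k-1},\qquad k\ge1.
\end{equation}
For $u=x^0$ and $\lambda_k=1/(k+1)$, Lieder \cite{Lie} (see also \cite{SS}) proved that
\begin{equation}\label{lieder}
\|x^k-Tx^k\|\le\frac{2}{k+1}\|x^0-x^*\|,\qquad x^*\in Fix(T).
\end{equation}
Park and Ryu \cite{PR} showed that no deterministic method improves \eqref{lieder} on the class of all nonexpansive mappings.

He, Xu, Dong and Mei \cite{HXDM} asked whether adaptivity can give a better rate. They choose $\lambda_k=1/(\varphi_k+1)$ from the iterates and replace $k$ in \eqref{lieder} by a number $\varphi_k\ge k$. In their experiments $\varphi_k$ grows quadratically or faster, but the order that they guarantee is $1/k$; see also \cite{HD}. Faster rates are known for contractions and under growth conditions \cite{PR,SPR,TAT}. Without an assumption of this kind, no rule for the $\lambda_k$ can improve the order. Indeed, fix $k$ and take $\HH=\mathbb R$, $u=x^0=1$ and $Tx=\frac{k}{k+1}x$. Every sequence \eqref{halpern} has $x^k\ge(\frac k{k+1})^k$, so $|x^k-Tx^k|\ge\frac1{e(k+1)}$.

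A better order is available in two classical situations. If $T$ is a gradient or proximal gradient step of a convex problem, methods built on Nesterov's acceleration \cite{Nes} have residual $O(1/k^2)$ \cite{LPR,LOZ}. Their proofs use the objective function. If $T$ is linear, polynomial acceleration gives rates governed by the shape of the spectrum or of the numerical range \cite{Nev,Bec}. For nonlinear mappings this spectral reasoning is only local \cite{Azi}, and the resulting methods can fail to converge even for gradients \cite{LRP}. Many basic mappings fall under neither theory. For example, the cycles of the method of periodic projections onto three or more convex sets have no variational characterization \cite{BCC}.

We show that acceleration beyond $1/k$ needs neither linearity nor an objective function. Let $\NN_\theta$ be the class of nonexpansive mappings for which the numerical ranges of $I-T'(x)$ lie in the sector $|\arg\lambda|\le\theta$. Definition \ref{def} extends this to nonsmooth mappings. The class $\NN_{\pi/2}$ consists of all nonexpansive mappings, and $\NN_0$ contains the gradient steps. We give one method, with no problem parameters, whose iterate $x$ after $k$ evaluations of $T$ satisfies
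\begin{equation}\label{main}
\|x-Tx\|\le\frac{C}{k^{\,2-2\theta/\pi}}\,\|x^0-x^*\|\qquad\text{whenever }T\in\NN_\theta .
\end{equation}
The constant $C$ is absolute and the order is optimal for every $\theta$. The iterates converge strongly to $P_{Fix(T)}x^0$, which need not be the limit of the method of \cite{HXDM}. For $n$-cyclically monotone $I-T$ the optimal exponent is $2-2/n$, and for compositions of $m\ge2$ proximal mappings it is $1+2/m$. To our knowledge, no uniform dimension-free rate with exponent above $1$ was known for nonlinear mappings when $0<\theta<\pi/2$, $3\le n<\infty$ or $m\ge3$.

The main tool replaces the inequality $\sum_k\ip{\nabla f(x_k)}{x_k-x_{k-1}}\ge0$, valid for convex $f$ along every cycle. For $T\in\NN_\theta$ we prove
\begin{equation}\label{cyc}
\sum_k\ip{x_k-Tx_k}{(Mx)_k}\ge0,
\end{equation}
where $M$ is a convolution whose phase at low frequencies is $\pi/2-\theta$. This is the largest phase that linear mappings allow. We obtain \eqref{cyc} by spanning the cycle with a vector-valued Schwarz--Christoffel map and integrating the sector condition over the resulting surface. In the language of control theory, $M$ is a multiplier of Zames--Falb type \cite{ZF}, and we use it as in \cite{MR,LRP}. It controls a discretized fractional differential equation of order $2-2\theta/\pi$, with weights of the kind studied by Lubich \cite{Lub}. To turn estimates of distances into estimates of residuals we move the anchor, adapting the recursive regularization of \cite{AZ,LOZ}.

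Section \ref{s2} defines the classes and collects the tools. Section \ref{s3} presents the method and proves \eqref{cyc}, strong convergence and \eqref{main}. Section \ref{s4} proves the lower bound. Section \ref{s5} treats compositions of proximal mappings.

\section{Preliminaries}\label{s2}

We use the following notation.
\begin{itemize}
\item[(i)] $C$ is an absolute constant that may change from line to line. Constants with subscripts are absolute and fixed.
\item[(ii)] $A:=I-T$ and $A_{\nu,u}x:=Ax+\nu(x-u)$ for $\nu>0$ and $u\in\HH$.
\item[(iii)] $\Sigma_\theta:=\{re^{it}: r\ge0,\ |t|\le\theta\}$ and $\beta=\beta(\theta):=2-2\theta/\pi\in[1,2]$.
\item[(iv)] $\HH_{\mathbb C}$ is the complexification of $\HH$. Its inner product is linear in the first argument.
\end{itemize}
Nonexpansiveness of $T$ is equivalent to
\begin{equation}\label{coco}
\ip{Ax-Ay}{x-y}\ge\tfrac12\|Ax-Ay\|^2,\qquad x,y\in\HH .
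\end{equation}

\begin{definition}\label{def}
Let $\theta\in[0,\pi/2]$. The class $\NN_\theta$ is the closure, in the topology of pointwise convergence, of the set of $C^1$ nonexpansive mappings $T$ such that
\[
\ip{(I-T'(x))\xi}{\xi}\in\Sigma_\theta\qquad\text{for all }x\in\HH,\ \xi\in\HH_{\mathbb C}.
\]
\end{definition}

These classes increase with $\theta$. Membership is checked by smoothing. Let $E\subset\HH$ be a finite-dimensional subspace and let $\kappa$ be a smooth even probability density on $E$, supported in the ball of radius $\varepsilon$. The mapping
\begin{equation}\label{smooth}
T_{E,\varepsilon}x:=\int_EP_ET(P_Ex+y)\,\kappa(y)\,dy
\end{equation}
is smooth and nonexpansive, and $\|T_{E,\varepsilon}x-Tx\|\le\varepsilon$ as soon as $x,Tx\in E$. So this net converges pointwise to $T$. It follows that every nonexpansive mapping lies in $\NN_{\pi/2}$ and every nonexpansive gradient lies in $\NN_0$. In finite dimensions it suffices to verify the sector condition almost everywhere.

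\begin{lemma}\label{anchor}
The operator $A_{\nu,u}$ has a unique zero $z_{\nu,u}$, and the following hold.
\begin{itemize}
\item[\rm(i)] $\|A_{\nu,u}x-A_{\nu,u}y\|\ge\nu\|x-y\|$ for all $x,y$.
\item[\rm(ii)] If $B$ is monotone, $Bz=0$ and $Bz'+t(z'-y)=0$ with $t>0$, then $\|z'-y\|\le\|z-y\|$.
\item[\rm(iii)] {\rm(Browder \cite{Bro})} $z_{\nu,u}\to P_{Fix(T)}u$ strongly as $\nu\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
The zero is the fixed point of the contraction $x\mapsto(\nu u+Tx)/(1+\nu)$. Part (i) follows from the monotonicity of $A$, and (ii) from $\ip{y-z'}{z'-z}\ge0$.
\end{proof}

For a sequence $x\in\ell^2:=\ell^2(\mathbb Z;\HH)$ put $\hat x(\omega)=\sum_kx_ke^{-i\omega k}$. We identify a convolution operator $M$ with its symbol, so $\widehat{Mx}=M(\omega)\hat x$. All our symbols are $2\pi$-periodic and satisfy $M(-\omega)=\overline{M(\omega)}$. An integral without limits is the mean over a period. The difference $(\nabla x)_k=x_k-x_{k-1}$ has symbol $1-e^{-i\omega}$, whose modulus is
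\[
d=d(\omega):=2|\sin(\omega/2)|.
\]
Mappings of $\HH$ act on sequences term by term.

\section{An Anchored Iteration of Adaptive Order}\label{s3}

The method has three layers. The first approximates $z_{\nu,u}$. The second halves the residual of $A_{\nu,u}$. The third lets $\nu$ tend to zero and selects the order $\beta$. We put $K:=2^{10}$. The constant $C_0$ is fixed in Lemma \ref{run}.

\begin{algorithm}[Fractional run]\label{A1}
The data are $\theta\in(0,\pi/2]$, $\nu\in(0,1)$, an anchor $u$ and a starting point $v$.

Step 1: Put $\sigma:=\frac18(\nu/256)^{1/\beta}$ and $N:=\lceil C_0/\sigma\rceil$. Define $h_0,h_1,\dots$ by
\begin{equation}\label{h}
\sum_{j\ge0}h_j\zeta^j=\frac{9-8\zeta}{\nu}\Big(1+\frac{1-\zeta}{\sigma}\Big)^{-\beta}.
\end{equation}

Step 2: Put $x_0:=0$ and, for $0\le k\le 2N-2$,
\[
x_{k+1}:=-\sum_{j=0}^kh_{k-j}\Big(A(v+x_j)-Av+\min\{j/N,1\}\,A_{\nu,u}v\Big).
\]

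Step 3: Return $v+\frac1N\sum_{k=N}^{2N-1}x_k$.
\end{algorithm}

\begin{algorithm}[Halving the residual]\label{A2}
The data are $\theta\in(0,\pi/2]$, $\nu\in(0,K)$, an anchor $u$ and a starting point $v$.

Step 1: If $\nu\ge1$, apply the Halpern step $x\mapsto(\nu u+Tx)/(1+\nu)$ twice to $v$ and return the result.

Step 2: Otherwise let $y$ be the output of Algorithm \ref{A1}, and put $u':=\frac1Ku+(1-\frac1K)y$.

Step 3: Beginning at $v$, apply Algorithm \ref{A2} with $(\theta,K\nu,u')$ fourteen times in succession. Return the result.
\end{algorithm}

\begin{algorithm}[Anchored iteration of adaptive order]\label{A3}\quad

Step 1: Take any $x^0\in\HH$ and put $j:=1$.

Step 2: Put $y^0:=x^{j-1}$. For $l=1,\dots,j$ let
\begin{equation}\label{Bl}
u_l:=2^{l-j}x^0+(1-2^{l-j})x^{j-1},\qquad B_l:=A_{2^{-l},u_l},
\end{equation}
and perform the trials $i=1,2,\dots,l$ in turn. Trial $i$ begins at $y^{l-1}$ and applies Algorithm \ref{A2} with $(\frac{\pi i}{l+i},2^{-l},u_l)$ five times in succession. Stop at the first result $y$ with $\|B_ly\|\le\frac1{32}\|B_ly^{l-1}\|$, and put $y^l:=y$.

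Step 3: Put $x^j:=y^j$, increase $j$ by one and repeat Step 2.
\end{algorithm}

\begin{remark}
Algorithm \ref{A3} uses only $x^0$ and values of $T$. We shall see that the trial $i=l$ always passes the test, so the iterates are well defined. Cost is measured by the number of evaluations of $T$, including those in unsuccessful trials.
\end{remark}

We first prove \eqref{cyc}. For $v\in\HH$ and $s\in[0,1]$ write
\begin{equation}\label{F}
Fx:=s\,\big(A(v+x)-Av\big).
\end{equation}
Then $F0=0$, and $F$ satisfies \eqref{coco}.

\begin{lemma}\label{key}
Let $\theta\in(0,\pi/2]$. There is a continuous symbol $M$, equal to $d\,e^{i\phi(\omega)}$ on $[0,\pi]$, such that
\begin{equation}\label{phase}
\frac\pi2-\theta-\frac\omega2\le\phi(\omega)\le\frac{\pi-\omega}2,\qquad 0\le\omega\le\pi,
\end{equation}
and $\ip{Fx}{Mx}\ge0$ for every $T\in\NN_\theta$, every $F$ as in \eqref{F} and every $x\in\ell^2$.
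\end{lemma}

\begin{proof}
\emph{The symbol.} Put $a=\theta/\pi$. For $\im\zeta>0$ define, with principal powers,
\[
w(\zeta)=e^{i\pi\zeta}(1-e^{2\pi i\zeta})^{-a}(1+e^{2\pi i\zeta})^{a-1}.
\]
Let $\rho(t)=\frac12|\sin\pi t|^{-a}|\cos\pi t|^{a-1}$, which is locally integrable. For $0<t<\frac12$ the arguments of $1-e^{2\pi it}$ and $1+e^{2\pi it}$ are $\pi t-\frac\pi2$ and $\pi t$. Hence the boundary values of $w$ are
\begin{equation}\label{bv}
w(k\pm t)=(-1)^k\rho(t)e^{\pm i\theta/2},\qquad k\in\mathbb Z,\quad 0<t<\tfrac12 .
\end{equation}
Since $|1\pm re^{it}|\ge\frac12|1\pm e^{it}|$ for $0\le r\le1$, we also have
\begin{equation}\label{dom}
|e^{-i\pi\zeta}w(\zeta)|\le2\rho(\re\zeta).
\end{equation}
Put $\gamma(\xi)=\sin\theta\int_0^{1/2}\rho(t)e^{i\xi t}\,dt$. For $0\le\xi\le\pi$ this number is nonzero, its argument lies in $[0,\frac\pi2]$, and $\gamma(-\xi)=\overline{\gamma(\xi)}$. Define
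\[
M(\omega)=(1-e^{i\omega})\,\frac{\gamma(\pi-\omega)}{\gamma(\omega-\pi)},\qquad0\le\omega\le2\pi .
\]
Then $M(2\pi-\omega)=\overline{M(\omega)}$. On $[0,\pi]$ we have $M=de^{i\phi}$ with
\[
\phi(\omega)=2\arg\gamma(\pi-\omega)-\frac{\pi-\omega}2 .
\]
Clearly $\phi(\pi)=0$. The function $w(\zeta)e^{i\pi\zeta}$ is a power series in $e^{2\pi i\zeta}$ without constant term. By \eqref{dom}, its integral over $[-\frac12,\frac12]$ vanishes. By \eqref{bv} this means that $\re(e^{i\theta/2}\gamma(\pi))=0$. Thus $\arg\gamma(\pi)=\frac{\pi-\theta}2$ and $\phi(0)=\frac\pi2-\theta$. Moreover, with integrals over $[0,\frac12]^2$,
\[
(\arg\gamma)'(\xi)=\frac{\iint t\cos(\xi(t-t'))\rho(t)\rho(t')\,dt\,dt'}{\iint\cos(\xi(t-t'))\rho(t)\rho(t')\,dt\,dt'}\in\Big[0,\frac12\Big],\qquad 0\le\xi\le\pi,
\]
because the cosine is nonnegative. Therefore $|\phi'|\le\frac12$, which gives \eqref{phase}.

\emph{A surface through a cycle.} Let $(x_k)$ be an $n$-periodic sequence in $\HH$. Write $x_k=b_0+\sum_\omega b_\omega e^{i\omega k}$, where $\omega$ runs over $2\pi l/n$ with $1\le l<n$. Put
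\[
c_\omega=\frac{(e^{i\omega}-1)b_\omega}{\gamma(\omega-\pi)},\qquad G(\zeta)=\sum_\omega c_\omega e^{i(\omega-\pi)\zeta}.
\]
Since $c_{2\pi-\omega}=\overline{c_\omega}$, the function $G$ maps $\mathbb R$ into $\HH$. The product $wG$ is a power series in $e^{2\pi i\zeta/n}$ without constant term. So it has an $n$-periodic holomorphic primitive $\Phi$, and $\Phi,\Phi'\to0$ as $\im\zeta\to\infty$. By \eqref{dom}, $\|\Phi'(t+iy)\|$ is at most a constant times $\rho(t)$. Hence, as $y\downarrow0$, $\Phi'(\cdot+iy)$ converges to $wG$ in $L^1(0,n)$ and $\Phi(\cdot+iy)$ converges uniformly. Define
\[
X=\im(e^{i\theta/2}\Phi)+\text{const},\qquad Y=\im(e^{-i\theta/2}\Phi),
\]
with the constant chosen so that $X(0)=x_0$.

By \eqref{bv}, $X$ is constant on $[k-\frac12,k]$ and $Y$ is constant on $[k,k+\frac12]$. We integrate over the remaining half-intervals, using $(-1)^kG(k+t)=\sum_\omega c_\omega e^{i\omega k}e^{i(\omega-\pi)t}$. This gives
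\begin{align*}
X(k+\tfrac12)-X(k)&=\sum_\omega c_\omega\gamma(\omega-\pi)e^{i\omega k}=x_{k+1}-x_k,\\
Y(k)-Y(k-\tfrac12)&=-\sum_\omega c_\omega\gamma(\pi-\omega)e^{i\omega k}=(Mx)_k .
\end{align*}
In particular, $X=x_k$ on $[k-\frac12,k]$.

\emph{The inequality.} Suppose first that $T$ is one of the $C^1$ mappings in Definition \ref{def}. Consider
\[
\mathcal I(y)=\int_0^n\ip{A(X(t+iy))}{Y_t(t+iy)}\,dt,\qquad y>0.
\]
By the preceding paragraph, $\mathcal I(\infty)=0$ and $\mathcal I(0+)=\sum_{k=1}^n\ip{Ax_k}{(Mx)_k}$. The Cauchy--Riemann equations give
\[
Y_t=\cos\theta\,X_t-\sin\theta\,X_y,\qquad Y_y=\cos\theta\,X_y+\sin\theta\,X_t .
\]
Let $J=A'(X)$ and $\xi=X_t+iX_y$. Differentiating $\mathcal I$ and integrating by parts in $t$, we get
\[
\mathcal I'(y)=\int_0^n\big(\ip{JX_y}{Y_t}-\ip{JX_t}{Y_y}\big)\,dt=\int_0^n\im\big(e^{-i\theta}\ip{J\xi}{\xi}\big)\,dt\le0 .
\]
Hence $\sum_{k=1}^n\ip{Ax_k}{(Mx)_k}\ge0$.

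This finite inequality passes to pointwise limits, so it holds for all $T\in\NN_\theta$. It also holds with $F$ in place of $A$, because $M(0)=0$. If $x\in\ell^2$ has finite support, we apply it to the $n$-periodization of $x$. For large $n$ the sum is a Riemann sum for $\int\ip{\widehat{Fx}}{M\hat x}$, so $\ip{Fx}{Mx}\ge0$. Finally, $F$ and $M$ are continuous on $\ell^2$, and the general case follows by density.
\end{proof}

\subsection{Convergence analysis}

In this subsection, up to and including Lemma \ref{half}, we assume that $\theta\in(0,\pi/2]$ and $T\in\NN_\theta$. Let $\nu\in(0,1)$ and let $\sigma$ be as in Algorithm \ref{A1}, so that $\sigma\le\frac1{128}$. Define the symbols
\[
p=1+\frac{1-e^{-i\omega}}\sigma,\qquad q=1+8(1-e^{-i\omega}),\qquad Z=\frac{\nu e^{i\omega}p^\beta}{q},\qquad \tau=\Big|1-\frac1p\Big|=\frac d{\sigma|p|}.
\]
By \eqref{h}, $(Z^{-1}f)_{k+1}=\sum_{j\le k}h_{k-j}f_j$, and $(h_j)$ is summable.

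\begin{lemma}\label{filter}
For all $\omega$ we have
\begin{itemize}
\item[\rm(i)] $\nu\le|Z|\le\nu(1+2d^2/\sigma^2)$;
\item[\rm(ii)] $|Z-\nu|\le5\tau|Z|$ and $\nu-\re Z\le38\tau^2|Z|$;
\item[\rm(iii)] $Q:=\re(\overline MZ)+d^2\big(\re Z+\frac14|Z|^2\big)\ge\frac1{20}\sigma\tau^2|Z|$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $0<\omega\le\pi$. We have $|p|^2=1+d^2/\sigma+d^2/\sigma^2$ and $|q|^2=1+72d^2$. So $|p|\ge|q|\ge1$ and $\tau<1$, and (i) follows.

(ii) The number $\nu/Z$ is the product of $e^{-i\omega}$, $q/p$ and $p^{1-\beta}$, all of modulus at most $1$. Their distances from $1$ are at most $3\tau$, $\tau$ and $\tau$. For the last one, note that the Taylor coefficients of $1-(1-\zeta)^{\beta-1}$ are nonnegative with sum at most $1$, and take $\zeta=1-1/p$. Thus $|1-\nu/Z|\le5\tau$. Next, $|Z|\ge\nu$ gives $2\nu(\nu-\re Z)\le|Z-\nu|^2$. Since $|Z|\le\nu+|Z-\nu|$, we obtain $(\nu-\re Z)|Z|\le\frac32|Z-\nu|^2$. The second bound follows.

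(iii) We distinguish two cases.

Case 1: $d\ge\frac18$. Here $|q|\le12d$ and $\nu|p|^\beta\ge256(8d)^\beta\ge2048d$, so $|Z|\ge170$. Therefore
\[
Q\ge d|Z|\big(\tfrac14d|Z|-d-1\big)\ge d|Z|\ge\sigma\tau^2|Z| .
\]

Case 2: $d<\frac18$. Let $\alpha=\arg p$ and $\alpha'=\arg q$. Both lie in $(0,\frac\pi2)$, and
\[
\tan\alpha=\frac{\sin\omega}{\sigma+d^2/2},\qquad\tan\alpha'=\frac{\sin\omega}{1/8+d^2/2}.
\]
Since $d^2/2\le\frac1{128}$ and $0.99\,\omega\le\sin\omega\le d$, we have $7\omega\le\tan\alpha'\le1$ and $\tan\alpha\ge8\tan\alpha'$. Convexity of the tangent gives $\alpha'\ge\frac\pi4\tan\alpha'$ and $\tan\frac{3\alpha'}2\le\frac{4\alpha'}\pi\tan\frac{3\pi}8\le4\tan\alpha'$. Hence
\[
\alpha'\ge5\omega,\qquad\alpha\ge\tfrac32\alpha',\qquad\alpha-\alpha'\ge\tfrac\alpha3\ge\tfrac\alpha6+\omega .
\]
The number $\psi=\omega+\beta\alpha-\alpha'-\phi$ is an argument of $\overline MZ$. From $\beta\ge1$ and $\beta\pi/2=\pi-\theta$ we get $\alpha\le\beta\alpha\le\pi-\theta-(\frac\pi2-\alpha)$. Together with \eqref{phase}, this yields
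\[
-\frac\pi2+\frac\alpha6+2\omega\le\psi\le\frac\pi2-\Big(\frac\pi2-\alpha\Big)-2\omega .
\]
Consequently
\[
\cos\psi\ge\tfrac2\pi\big(\tfrac16\sin\alpha\cos\alpha+2\omega\big)\ge\tfrac1{10}\sin\alpha\cos\alpha+d .
\]
Finally, $\sin\alpha\cos\alpha=\re p\,\im p/|p|^2\ge d/(2\sigma|p|^2)$. Thus
\[
Q\ge d|Z|(\cos\psi-d)\ge\frac{d^2|Z|}{20\sigma|p|^2}=\frac{\sigma\tau^2|Z|}{20}.\qedhere
\]
\end{proof}

The next lemma says that the fractional recursion follows the solution of a slowly varying equation.

\begin{lemma}\label{track}
Let $F$ be as in \eqref{F}, and let $f\in\ell^2$ vanish at negative indices. Define $x$ and $z$ by $x_k=0$ for $k\le0$ and
\begin{equation}\label{rec}
x_{k+1}=\sum_{j=0}^kh_{k-j}(f_j-Fx_j)\quad(k\ge0),\qquad\nu z_k+Fz_k=f_k\quad(k\in\mathbb Z).
\end{equation}
Put $\delta=\|\nabla f\|/(\sigma\nu)$ and $\mu=\|f\|/\nu+\delta$. Then $x\in\ell^2$ and
\[
\|x-z\|\le C\delta^{1/4}\mu^{3/4},\qquad\|x\|\le C\mu .
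\]
\end{lemma}

\begin{proof}
As in Lemma \ref{anchor}, $\nu I+F$ has a $1/\nu$-Lipschitz inverse. So $\|z\|\le\|f\|/\nu$ and $\|\nabla z\|\le\sigma\delta$.

Assume first that $x\in\ell^2$. Put $g=Fx=f-Zx$ and $e=\|x-z\|$. Lemma \ref{key} and \eqref{coco} give
\[
0\le\ip g{Mx}+\ip{\nabla g}{\nabla x}-\tfrac12\|\nabla g\|^2 .
\]
Since $\|\nabla g\|^2\ge\frac12\|\nabla Zx\|^2-\|\nabla f\|^2$ and $|M|=d\le2$, it follows that
\[
\int Q\|\hat x\|^2\le\ip f{Mx}+\ip{\nabla f}{\nabla x}+\tfrac12\|\nabla f\|^2\le3\|\nabla f\|\,\|x\|+\tfrac12\|\nabla f\|^2 .
\]
By Lemma \ref{filter}(iii),
\begin{equation}\label{E}
\mathcal E:=\int\tau^2|Z|\,\|\hat x\|^2\le60\nu\delta(\|x\|+\delta)\le60\nu\delta(\mu+e).
\end{equation}
Monotonicity of $F$ gives $0\le\ip{Fx-Fz}{x-z}=\ip{\nu z-Zx}{x-z}$. Hence, by Lemma \ref{filter}(ii),
\[
\nu e^2\le\ip{(\nu-Z)x}{x}+\ip{(Z-\nu)x}{z}\le38\,\mathcal E+5\,\mathcal E^{1/2}\Big(\int|Z|\,\|\hat z\|^2\Big)^{1/2}.
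\]
The last integral is at most $2\nu\mu^2$ by Lemma \ref{filter}(i). With \eqref{E} and $\delta\le\mu$ we obtain $e^2\le C\delta^{1/2}(\mu+e)^{3/2}$. If $e\ge\mu$, this gives $e\le C\delta$. If $e<\mu$, it gives $e^2\le C\delta^{1/2}\mu^{3/2}$. Both estimates of the lemma follow. In particular, $\|x\|\le\Gamma\|f\|$ with $\Gamma=C/(\sigma\nu)$, whatever the value of $s$ in \eqref{F}.

It remains to show that $x\in\ell^2$. We use the homotopy argument of \cite{MR}. For $s=0$ we have $x=Z^{-1}f\in\ell^2$. Suppose that the claim holds for some $s$ and all $f$. Let $s'\in[0,1]$ with $|s'-s|\le1/(4\Gamma)$, and let $x$ solve \eqref{rec} for $s'$. Then $x$ solves \eqref{rec} for $s$ with an input $\tilde f$ such that $\|\tilde f_k-f_k\|\le2|s'-s|\,\|x_k\|$. Replacing $\tilde f_k$ by $0$ for $k>n$ does not change $x_0,\dots,x_n$. So $S_n=(\sum_{k\le n}\|x_k\|^2)^{1/2}$ satisfies $S_n\le\Gamma\|f\|+\frac12S_n$ for every $n$, and $x\in\ell^2$. Finitely many such steps cover $[0,1]$.
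\end{proof}

In the next two lemmas we allow an error of norm at most $\eta$ in each evaluation of $T$. This is needed only in Section \ref{s5}; elsewhere $\eta=0$.

\begin{lemma}\label{run}
The constant $C_0$ can be chosen so that the following holds. If $\|A_{\nu,u}v\|\le r$ and $\eta\le r/N$, then the output $y$ of Algorithm \ref{A1} satisfies
\[
\|y-z_{\nu,u}\|\le\frac r{4K\nu}.
\]
The run uses at most $2N\le C_1\nu^{-1/\beta}$ evaluations, all at points within $Cr\nu^{-3/2}$ of $v$.
\end{lemma}

\begin{proof}
Let $\chi$ rise linearly from $0$ to $1$ on $[0,N]$, equal $1$ on $[N,2N]$, fall linearly to $0$ on $[2N,3N]$, and vanish elsewhere. The computed points are the first terms of \eqref{rec} with $s=1$ and $f_k=-\chi(k)A_{\nu,u}v+\epsilon_k$. Here $\|\epsilon_k\|\le3\eta$ for $0\le k<2N$, and $\epsilon_k=0$ otherwise. Thus $\|f\|\le Cr\sqrt N$ and $\|\nabla f\|\le Cr/\sqrt N$. Since $\sigma N\ge C_0$, for $C_0\ge1$ we get
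\[
\mu\le\frac{Cr\sqrt N}\nu,\qquad\delta\le\frac{Cr\sqrt N}{C_0\nu},
\]
with $C$ independent of $C_0$. The solution of $\nu z+Fz=-A_{\nu,u}v$ is $z_{\nu,u}-v$. So $\|v+z_k-z_{\nu,u}\|\le3\eta/\nu$ for $N\le k<2N$. Lemma \ref{track} now gives
\[
\|y-z_{\nu,u}\|\le\frac{\|x-z\|}{\sqrt N}+\frac{3\eta}\nu\le\Big(CC_0^{-1/4}+\frac3{C_0}\Big)\frac r\nu .
\]
We fix $C_0$ so that the bracket is at most $1/(4K)$. The last assertion follows from the definition of $N$ and from $\|x\|\le C\mu$.
\end{proof}

\begin{lemma}\label{half}
Put $c_0=\min\{1/C_1,1/(12K)\}$. Let $0<\nu<K$, $\|A_{\nu,u}v\|\le r$ and $\eta\le c_0\nu r$. Then the output $v'$ of Algorithm \ref{A2} satisfies $\|A_{\nu,u}v'\|\le r/2$, and all evaluations take place within $C_2r\nu^{-2}$ of $v$. Their number is at most $C_3\nu^{-1/\beta}$, even if $T\notin\NN_\theta$.
\end{lemma}

\begin{proof}
We use induction on the depth of the recursion. If $\nu\ge1$, the Halpern step $H$ is a $\frac12$-contraction and $A_{\nu,u}=(1+\nu)(I-H)$. Two computed steps leave a residual of at most $r/4+3\eta\le r/2$. The other claims hold if $C_2,C_3\ge2K^2$.

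Let $\nu<1$. Then $\eta\le r/N$, so Lemma \ref{run} applies. Write $B=A_{\nu,u}$ and $B'=A_{K\nu,u'}$, with zeros $z$ and $z'$. The choice of $u'$ means that
\[
B'x=Bx+(K-1)\nu(x-y).
\]
Since $\|v-z\|\le r/\nu$, we have $\|v-y\|\le2r/\nu$ and $\|B'v\|\le2Kr$. Apply the induction hypothesis to the fourteen calls, with the bounds $r_i=2^{1-i}Kr$ for $0\le i\le13$. This is allowed because $K\nu r_i\ge\nu r$. We get $\|B'v'\|\le r/8$, and hence $\|v'-z'\|\le r/(8K\nu)$. Lemma \ref{anchor}(ii) gives $\|z'-y\|\le\|z-y\|\le r/(4K\nu)$. Therefore
\[
\|Bv'\|\le\|B'v'\|+K\nu\|v'-y\|\le\frac r8+\frac r8+\frac r4=\frac r2 .
\]

Each call starts within $2r/\nu$ of $z'$, hence within $4r/\nu$ of $v$. So its evaluations take place within $4r/\nu+2C_2r/(K\nu^2)$ of $v$. This, and the distance in Lemma \ref{run}, are at most $C_2r\nu^{-2}$ if $C_2$ is large. Since $K^{1/\beta}\ge32$, the number of evaluations is at most $(C_1+\frac{14}{32}C_3)\nu^{-1/\beta}$. This is at most $C_3\nu^{-1/\beta}$ if $C_3\ge2C_1$. The count does not depend on $T$.
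\end{proof}

\begin{theorem}\label{conv}
Let $T$ be nonexpansive with $Fix(T)\ne\emptyset$, and let $R=\|x^0-P_{Fix(T)}x^0\|$. The sequence $\{x^j\}$ of Algorithm \ref{A3} is well defined and converges strongly to $P_{Fix(T)}x^0$. Moreover,
\begin{equation}\label{stage}
\|x^j-Tx^j\|\le3\cdot2^{-j}R,\qquad j\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
The trial $i=l$ uses the angle $\pi/2$. It passes the test by Lemma \ref{half}, because $T\in\NN_{\pi/2}$.

Put $\nu_l=2^{-l}$ and $z^j=z_{\nu_j,x^0}$. By Lemma \ref{anchor}(ii), $\|z^j-x^0\|\le R$. Fix $j\ge1$, put $v=x^{j-1}$, and take any $D\ge\|v-z^j\|$. Define $B_0$ by \eqref{Bl} as well. For $0\le l\le j$,
\[
B_lx=A_{\nu_j,x^0}x+(\nu_l-\nu_j)(x-v).
\]
So the zero of $B_l$ lies within $D$ of $v$, by Lemma \ref{anchor}(ii). If $\|B_{l-1}y\|\le3\nu_{l-1}D$, it follows that $\|y-v\|\le4D$. Also $B_ly=B_{l-1}y-\nu_l(y-v)$, and $A_{\nu_j,x^0}$ is $3$-Lipschitz. Hence
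\begin{equation}\label{pass}
\|B_0v\|\le3D,\qquad\text{and}\qquad\|B_{l-1}y\|\le3\nu_{l-1}D\ \Longrightarrow\ \|B_ly\|\le10\nu_lD .
\end{equation}
By induction and the test in Step 2, $\|B_ly^l\|\le\frac{10}{32}\nu_lD\le\frac13\nu_lD$ for $1\le l\le j$. Taking $l=j$ and $D=\|x^{j-1}-z^j\|$, we obtain
\begin{equation}\label{contr}
\|x^j-z^j\|\le\nu_j^{-1}\|A_{\nu_j,x^0}x^j\|\le\tfrac13\|x^{j-1}-z^j\| .
\end{equation}
If $\|x^{j-1}-x^0\|\le2R$, the right side is at most $R$, and so $\|x^j-x^0\|\le2R$. These bounds therefore hold for all $j\ge1$, and $\|Ax^j\|\le\nu_jR+2\nu_jR$. Together with $\|Ax^0\|\le2R$, this proves \eqref{stage}.

With $x^*=P_{Fix(T)}x^0$, \eqref{contr} gives $\|x^j-x^*\|\le\frac13\|x^{j-1}-x^*\|+\frac43\|z^j-x^*\|$. The last term tends to zero by Lemma \ref{anchor}(iii). Thus $x^j\to x^*$.
\end{proof}

\subsection{Rate of asymptotic regularity}

The following is our main result.

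\begin{theorem}\label{rate}
There is an absolute constant $C$ with the following property. Let $\theta\in[0,\pi/2]$, $T\in\NN_\theta$ and $x^*\in Fix(T)$. If $x^j$ is the latest iterate of Algorithm \ref{A3} after $k\ge1$ evaluations of $T$, then
\[
\|x^j-Tx^j\|\le\frac{C}{k^{\,2-2\theta/\pi}}\,\|x^0-x^*\| .
\]
\end{theorem}

\begin{proof}
Let $\beta=\beta(\theta)$. At level $l$, trial $i$ uses the angle $\theta_i=\pi i/(l+i)>0$, for which $\beta(\theta_i)=2l/(l+i)$. By Lemma \ref{half}, the trial and its test cost at most $C2^{(l+i)/2}$ evaluations. The test is passed whenever $\theta_i\ge\theta$, that is, whenever $(l+i)/2\ge l/\beta$. The least such $i\ge1$ satisfies $(l+i)/2\le l/\beta+\frac12$. Summing a geometric series, we see that level $l$ costs at most $C2^{l/\beta}$ evaluations.

Since $2^{1/\beta}\ge\sqrt2$, two more geometric sums show that $x^{j+1}$ is available after at most $C2^{(j+1)/\beta}$ evaluations in total. Hence $k\le C2^{(j+1)/\beta}$. As $\beta\le2$, this gives $2^{-j}\le Ck^{-\beta}$, and \eqref{stage} completes the proof.
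\end{proof}

\section{Optimality of the Rate}\label{s4}

A \emph{deterministic method with $k$ evaluations} chooses each of its $k$ queries, and then its output, as an arbitrary function of $x^0$ and the values of $T$ already received. The lower bound combines two classical arguments: Szeg\H o's form of Markov's inequality at a corner \cite{Sze}, and Nemirovsky's resisting oracle \cite{Nem,PR}. We give the proofs in order to obtain a constant independent of $\theta$. Put $\Delta_\theta=\{\lambda\in\Sigma_\theta:|1-\lambda|\le1\}$.

\begin{lemma}\label{markov}
If $P$ is a polynomial of degree at most $k$ with $P(0)=1$, then
\[
L:=\max_{\lambda\in\Delta_\theta}|\lambda P(\lambda)|\ge\frac1{2e(k+2)^{\beta}} .
\]
\end{lemma}

\begin{proof}
Let $\Psi(w)=-\frac w2(1-1/w)^\beta$ for $|w|\ge1$. For $0<\omega<2\pi$, the number $\Psi(e^{i\omega})$ has argument $t=\theta(\omega-\pi)/\pi$ and modulus
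\[
\tfrac12d^\beta\le d=2\cos\tfrac{\pi-\omega}2\le2\cos t .
\]
So it lies in $\Delta_\theta$. Apply the maximum principle to $w^{-k-1}\Psi(w)P(\Psi(w))$ outside the unit disc. On the circle $|w|=1+\frac1{k+1}$ we get $|\Psi P(\Psi)|\le eL$, while $|\Psi|\ge\frac12(k+2)^{-\beta}$. The image of this circle under $\Psi$ winds once around $0$. The maximum principle for $P$ therefore gives $1=|P(0)|\le2e(k+2)^\beta L$.
\end{proof}

\begin{theorem}\label{lower}
Let $\HH$ be infinite-dimensional, $\theta\in[0,\pi/2]$ and $R>0$. For every deterministic method with $k$ evaluations there is an affine $T\in\NN_\theta$, with a fixed point at distance $R$ from $x^0$, for which the output $x$ satisfies
\[
\|x-Tx\|\ge\frac{R}{2e\,(k+2)^{2-2\theta/\pi}} .
\]
\end{theorem}

\begin{proof}
We may take $x^0=0$. Let $\varepsilon$ be the bound of Lemma \ref{markov}, and let $P$ range over the real polynomials of degree at most $k$ with $P(0)=1$. By the minimax theorem there is a probability measure on $\Delta_\theta$ under which $|\lambda P(\lambda)|^2$ has mean at least $\varepsilon^2$ for every $P$. Only finitely many moments are involved. By Carath\'eodory's theorem we may assume that the measure has finitely many atoms $\lambda_l$, with masses $\pi_l$.

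Let $\Pi$ be the diagonal matrix with entries $1-\lambda_l$, acting on a complex space $E$ that we regard as a real one. Put $z=R(\sqrt{\pi_l})_l$ and $T_0x=z+\Pi(x-z)$. Let $V_0=\{0\}$, and let $V_i$ be the real span of $(I-\Pi)z,\dots,(I-\Pi)^iz$. Then $T_0V_i\subset V_{i+1}$. Each $x\in V_k$ has the form $z-P(I-\Pi)z$, so
\begin{equation}\label{kry}
\|x-T_0x\|^2=R^2\sum_l\pi_l|\lambda_lP(\lambda_l)|^2\ge\varepsilon^2R^2,\qquad x\in V_k .
\end{equation}

We build a real linear isometry $U:E\to\HH$ while the method runs, and take $T=UT_0U^*$. Denote the queries by $x_0,\dots,x_{k-1}$ and the output by $x_k$. When $x_i$ is chosen, $U$ is already defined on $V_i$. We extend it to $V_{i+1}$, or to $E$ if $i=k$. The new orthogonal directions are sent into the orthogonal complement of $UV_i$ and $x_0,\dots,x_i$. Then $U^*x_i$ lies in $V_i$ and is determined by $U|_{V_i}$. So the answer $Tx_i$ is determined by $U|_{V_{i+1}}$, and the construction is consistent. By \eqref{kry},
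\[
\|x_k-Tx_k\|\ge\|U^*x_k-T_0U^*x_k\|\ge\varepsilon R .
\]
The mapping $T$ is nonexpansive and fixes $Uz$, which has norm $R$. The operator $I-T'$ is normal with spectrum in $\Sigma_\theta$, so $T\in\NN_\theta$.
\end{proof}

\begin{remark}
For $n\ge2$, an operator $A$ is $n$-cyclically monotone if $\sum_{l=1}^n\ip{Ax_l}{x_l-x_{l-1}}\ge0$ whenever $x_0=x_n$. A bounded linear operator has this property exactly when its numerical range lies in $\Sigma_{\pi/n}$. This result of Asplund \cite{Asp} follows by expanding the cycle in a discrete Fourier series. The property passes from $I-T$ to $I-T_{E,\varepsilon}$ and then to its derivatives. Hence $T\in\NN_{\pi/n}$ whenever $T$ is nonexpansive and $I-T$ is $n$-cyclically monotone. By Theorems \ref{rate} and \ref{lower}, the optimal rate for such mappings has the exact order $k^{-2+2/n}$.
\end{remark}

\section{Compositions of Proximal Mappings}\label{s5}

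By a theorem of Moreau \cite{Mor}, the proximal mappings are exactly the nonexpansive gradients of convex functions. They include projections onto closed convex sets, and steps $I-t\nabla f$ with $f$ convex, $\nabla f$ $L$-Lipschitz and $0<t\le1/L$. Products of linear orthogonal projections are known to satisfy a sector condition \cite{DD,BS}. We need explicit angles, both for the composition and for its resolvents.

\begin{lemma}\label{angle}
Let $T$ be a composition of $m\ge2$ proximal mappings. Then $T\in\NN_{\pi/2-\pi/(m+1)}$. For $c>0$, the resolvent $(I+cA)^{-1}$ belongs to $\NN_\theta$ with
\[
\theta=\min\Big\{\frac\pi2,\ \frac\pi2-\frac\pi m+\arcsin\frac1{\sqrt{c+1}}\Big\}.
\]
\end{lemma}

\begin{proof}
Smooth each factor by \eqref{smooth}. The compositions and their resolvents converge pointwise, because all these mappings are nonexpansive. So we may assume that $T$ is smooth and that each derivative of $A$ has the form $J=I-S_m\cdots S_1$, with symmetric $0\le S_i\le I$. The derivatives of $I-(I+cA)^{-1}$ are then the operators $cJ(I+cJ)^{-1}$. It therefore suffices to bound the argument of $\lambda=\ip{J\xi_0}{\xi_0+cJ\xi_0}$ for $\xi_0\in\HH_{\mathbb C}$. The case $c=0$ corresponds to $T$ itself.

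Put $\xi_i=S_i\xi_{i-1}$ and $y_i=\xi_0+cJ\xi_0-\xi_i$. Then $y_0=cJ\xi_0$, $y_m=(c+1)J\xi_0$, and
\[
\lambda=b+\sum_{i=1}^m\ip{y_i-y_{i-1}}{y_i},\qquad b:=\sum_{i=1}^m\ip{(I-S_i)\xi_{i-1}}{S_i\xi_{i-1}}\ge0 .
\]
If $c=0$, then $y_0=0$. The adjacency matrix of a path with $m$ vertices has norm $2\cos\frac\pi{m+1}$, so
\[
\Big|\sum_{i=2}^m\ip{y_{i-1}}{y_i}\Big|\le\cos\frac\pi{m+1}\sum_{i=1}^m\|y_i\|^2 .
\]
Thus $\lambda\in\Sigma_{\pi/2-\pi/(m+1)}$.

Now let $c>0$. Put $y=(y_1,\dots,y_m)$ and $Wy=(y_m,y_1,\dots,y_{m-1})$. Then
\[
\lambda=\lambda_0+\frac{\ip{y_m}{y_1-y_m}}{c+1},\qquad\lambda_0:=b+\ip{(I-W)y}{y}+\frac{\|y_m\|^2}{c+1}.
\]
The operator $W$ is unitary and $W^m=I$. Hence $\lambda_0\in\Sigma_{\pi/2-\pi/m}$, and $\re\lambda_0\ge\frac12\|y_1-y_m\|^2+\|y_m\|^2/(c+1)$. It follows that $|\lambda-\lambda_0|\le(c+1)^{-1/2}|\lambda_0|$. Since also $\re\lambda\ge0$, the claim follows.
\end{proof}

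Thus Algorithm \ref{A3}, applied without change to such a composition, has rate $O(k^{-1-2/(m+1)})$. Passing through the resolvent gives the optimal exponent.

\begin{theorem}\label{comp}
Let $m\ge2$.
\begin{itemize}
\item[\rm(i)] Let $T$ be a composition of $m$ proximal mappings with a fixed point within distance $R$ of $x^0$. Given $m$, $R$ and $\varepsilon\in(0,R]$, one can find $x$ with $\|x-Tx\|\le\varepsilon$ using at most
\[
C\,(R/\varepsilon)^{m/(m+2)}\log^3(4R/\varepsilon)
\]
evaluations of $T$.
\item[\rm(ii)] Let $\HH$ be infinite-dimensional. There is $c(m)>0$ with the following property. For every deterministic method with $k\ge1$ evaluations, some composition $T$ of $m$ projections onto affine subspaces has a fixed point at distance $R$ from $x^0$, while the output satisfies $\|x-Tx\|\ge c(m)R\,k^{-1-2/m}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $j=\lceil\log_2(4R/\varepsilon)\rceil$, $c=j^2$ and $S=(I+cA)^{-1}$. Then $Fix(S)=Fix(T)$. Let $\theta$ be the angle given by Lemma \ref{angle}. We have $\beta\ge\max\{1,\,1+2/m-1/j\}$, so $1/\beta\le m/(m+2)+1/j$.

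We apply Algorithm \ref{A2} to the mapping $S$. Beginning at $x^0$, we use it five times with $(\theta,2^{-l},x^0)$ for each $l=1,\dots,j$ in turn. Each value of $S$ is computed with error at most $\eta=\frac12c_04^{-j}R$. Now use \eqref{pass} for $S$, with $v=x^0$ and $D=R$. At level $l$, Lemma \ref{half} applies with the bounds $r=10\cdot2^{-l-i}R$ for $0\le i\le4$. The final point $y$ therefore satisfies
\[
\|y-Sy+2^{-j}(y-x^0)\|\le\tfrac13\,2^{-j}R .
\]
Hence $\|y-x^0\|\le\frac43R$ and $\|y-Sy\|\le\varepsilon/2$. Since $A(Sy)=(y-Sy)/c$, the computed value $x$ of $Sy$ has $\|Ax\|\le\varepsilon/2+2\eta\le\varepsilon$.

By Lemma \ref{half}, $S$ is evaluated at most $C2^{j/\beta}\le C2^{jm/(m+2)}$ times, always at points $v$ within $C2^jR$ of $x^0$. At such points $\|v-Sv\|\le C2^jR$. The Halpern steps $w\mapsto(v+cTw)/(1+c)$, started at $w=v$, converge to $Sv$ with ratio $c/(1+c)$. They reach accuracy $\eta$ after at most $Ccj=Cj^3$ evaluations of $T$. This proves (i).

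(ii) For $0\le s\le1$, consider the unit vectors $v_i=(\sqrt{1-s},\sqrt s\,\varpi^{-i})\in\mathbb C^2$, where $\varpi=\exp(2\pi\sqrt{-1}/m)$. This configuration is known from the study of Bargmann invariants \cite{OBG}. Projecting successively onto $\mathbb Cv_1,\dots,\mathbb Cv_m$ maps $v_0=v_m$ to $(1-s+s\varpi)^mv_0$. Let $\mathcal P$ be the convex hull of the $m$th roots of unity. We have shown that for each
\[
\lambda\in\Lambda:=\{1-\zeta^m:\zeta\in\partial\mathcal P\}
\]
some product of $m$ orthogonal projections of $\mathbb C^2$ has the eigenvalue $1-\lambda$.

Put $\theta=\frac\pi2-\frac\pi m$, so that $\beta=1+2/m$. For some $t=t(m)>0$ we have $1-t\Delta_\theta\subset\mathcal P$. Let $P$ have degree at most $k$ and $P(0)=1$. Substituting $\zeta=1-tw$ gives
\[
(1-\zeta^m)P(1-\zeta^m)=mt\,w\tilde P(w),
\]
where $\tilde P(0)=1$ and $\deg\tilde P<m(k+1)$. The maximum principle and Lemma \ref{markov} yield $\max_\Lambda|\lambda P(\lambda)|\ge c(m)k^{-1-2/m}$.

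We now repeat the proof of Theorem \ref{lower} with $\Lambda$ in place of $\Delta_\theta$. For $\Pi$ we take the direct sum of the products of projections belonging to the atoms $\lambda_l$. The $l$th component of $z$ is $R\sqrt{\pi_l}$ times the corresponding unit eigenvector. Then \eqref{kry} and the construction of $U$ are unchanged. The mapping $T_0$ is a composition of projections onto $m$ affine subspaces through $z$. So $UT_0U^*$ is the composition of the projections onto their images under $U$.
\end{proof}

\begin{remark}
For $m=2$, the exponent agrees with the known rate $1/k^2$ for proximal gradient mappings \cite{LPR}. For three convex sets it is $5/3$. The sets need not intersect; only a fixed point of $T$ is required. Part (ii) concerns methods that evaluate $T$ as a whole, and does not cover methods with separate access to its factors.
\end{remark}

\section{Conclusion}

The optimal rate of asymptotic regularity on $\NN_\theta$ has the exact order $k^{-2+2\theta/\pi}$, the same as for the affine mappings in this class. One anchored method attains it for all $\theta$ at once and converges strongly to the nearest fixed point. For compositions of $m$ proximal mappings we have determined the exponent, but a logarithmic factor separates the two bounds in Theorem \ref{comp}.

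These results concern the number of evaluations of $T$. The constants given by our proofs are very large, a fractional run stores its whole history, and we make no claim about numerical performance. It remains open whether a single-loop method with small constants attains the same rates.

\end{document}
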